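# The Klainerman–Machedon uniqueness theorem without the board game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Klainerman–Machedon uniqueness theorem for the cubic Gross–Pitaevskii hierarchy on $\mathbb R^3$, under its original hypotheses. Both halves of the known proof are replaced. The space-time estimate follows from one Gaussian integral and the arithmetic–geometric mean inequality. The board game is replaced by the Leibniz rule and the scalar recursion $X_{m+1}\le 1+X_m^2/4$.

## 1. Introduction

### The theorem

Let $R^{(k)}=\prod_{j=1}^k|\nabla_{x_j}|\,|\nabla_{x_j'}|$, where $x_j,x_j'\in\mathbb R^3$. Let $H_k$ be the homogeneous Sobolev space of kernels $\gamma(x_1,\dots,x_k;x_1',\dots,x_k')$ with norm
$$\|\gamma\|=\|R^{(k)}\gamma\|_{L^2}.$$
On the Fourier side this is a weighted $L^2$ space. It embeds in the tempered distributions because $|\xi|^{-2}$ is locally integrable on $\mathbb R^3$. It is the Hilbert tensor product $H_1^{\otimes k}$, with the $j$th factor carrying the pair $(x_j,x_j')$. The free evolution $S(t)=e^{it(\Delta_x-\Delta_{x'})}$ is unitary on each $H_k$.

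The Gross–Pitaevskii hierarchy is
$$(i\partial_t+\Delta_x-\Delta_{x'})\gamma^{(k)}=\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)},\qquad k\ge1,\tag{1}$$
where
$$B_{j,k+1}\gamma=\gamma\big|_{x_{k+1}=x_{k+1}'=x_j}-\gamma\big|_{x_{k+1}=x_{k+1}'=x_j'}.$$
As in [KM], equation (1) is understood in Duhamel form. For rough kernels the restriction to the diagonal is defined by regularization: cut off the frequencies of $x_j,x_j',x_{k+1},x_{k+1}'$ at size $N$, restrict, and take the distributional limit as $N\to\infty$. The remark at the end shows that mollification gives the same result, as does pointwise restriction for continuous kernels.

**Theorem** (Klainerman–Machedon [KM]). *Let $(\gamma^{(k)})_{k\ge1}$ solve (1) on $[0,T]$ with zero initial data, each $\gamma^{(k)}$ being symmetric under permutations of the pairs $(x_j,x_j')$. Suppose that, for some $C>0$,*
$$\int_0^T\big\|R^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\big\|_{L^2}\,dt\le C^{k+1},\qquad 1\le j\le k.\tag{2}$$
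*Then $\gamma^{(k)}(t)=0$ for all $k$ and all $t\in[0,T]$.*

In [KM] the hypothesis is printed with $R^{(k)}B_{j,k}\gamma^{(k)}$, although $B_{j,k}\gamma^{(k)}$ has only $k-1$ pairs of variables. Condition (2) has the indices used in their proof.

### Previous proofs

Erdős, Schlein and Yau [ESY] first proved uniqueness for (1), in a trace-norm class, using Feynman graphs. The proof of the theorem above in [KM] has two parts.

* **A collapsing estimate for free solutions.** This is reduced to a singular integral over a quadric. That integral is bounded by splitting into cases and making dyadic estimates on planes and spheres. Beckner [B] later treated it by reduction to two dimensions and rearrangement.
* **The board game.** This sorts the $n!$ terms of the $n$th Duhamel iterate into at most $4^n$ classes. It requires proving invariance under "acceptable moves", reducing to echelon forms, counting those forms, and combining their time domains.

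The board game remains a standard tool. It has been reformulated with trees and extended in [CH] and, in 2026, in [S].

Chen, Hainzl, Pavlović and Seiringer [CHPS] simplified the proof of the result of [ESY] by combining the board game with the quantum de Finetti theorem. Ammari, Liard and Rouffort [ALR] avoid the board game by passing to a Liouville equation for probability measures; see [CHS] for a recent application. These two approaches concern positive trace-class hierarchies with a de Finetti representation. They do not cover the theorem above, which assumes neither positivity nor finite trace. For that theorem, the simplest earlier proof I know is the two-part argument of [KM].

### What is new

The contribution is a simpler argument for each of the two parts.

1. Section 2 proves the collapsing estimate without surface measures, dyadic decompositions or frequency cases. It comes down to the convergence of $\int_0^\infty\sigma^{-1/3}(1+\sigma^2)^{-5/12}d\sigma$.
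2. Section 3 bounds each Duhamel iterate as a whole, without expanding it into its $n!$ terms. The iterates satisfy a tensor product identity, and we estimate them in a norm that is submultiplicative under tensor products. There are no moves, normal forms, trees or rearranged time domains.

Several ingredients are classical. Writing $|\eta|^{-2}$ as an integral of Gaussians is Schwinger's parametrization. The initial Cauchy–Schwarz step in Section 2 is the dual form of the one in [KM]. The operators $L_k$ below are those of Carleman linearization (see [FP]), and the quadratic recursion is in the spirit of Wild's sums [W]. Fröhlich, Knowles and Schwarz [FKS] also control a Dyson series with an $L^2_t$ smoothing estimate, but do so by counting graphs. No result from these papers is used in the proof.

## 2. The collapsing estimate

Let $P_N$ be the orthogonal projection in $H_2$ onto kernels whose four frequencies all have length at most $N$. Put
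$$b_N(t)=-i\,S(-t)B_{1,2}P_NS(t).$$

**Lemma 1.** *Each $b_N$ is a norm-continuous family of bounded operators $H_2\to H_1$. There is a constant $\kappa$, independent of $N$, such that*
$$\int_{\mathbb R}\|b_N(t)f\|^2\,dt\le\kappa^2\|f\|^2,\qquad f\in H_2.$$

**Proof.** It suffices to treat the restriction $x_2=x_2'=x_1$. The other one follows by exchanging primed and unprimed variables and reversing time.

Let $\eta_1,\eta_2,\eta_3,\xi'$ be the frequencies of $x_1,x_2,x_2',x_1'$. Set
$$\Omega=|\eta_1|^2+|\eta_2|^2-|\eta_3|^2,\qquad w=|\eta_1|^{-2}|\eta_2|^{-2}|\eta_3|^{-2}.$$
Fix the output frequency $(\xi,\xi')$, with $\xi\ne0$. All $\eta$-integrals below are over $\eta_1+\eta_2+\eta_3=\xi$, with $d\eta=d\eta_1d\eta_2$. Up to an absolute constant and a phase, the Fourier transform of the output is
$$v(t)=\int e^{-it\Omega}\varphi\,d\eta,\qquad\varphi=\widehat{P_Nf}(\eta,\xi').$$
Put $E=\int|\varphi|^2w^{-1}d\eta$, so that $\iint|\xi'|^2E\,d\xi\,d\xi'=\|P_Nf\|^2$.

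By Cauchy–Schwarz and $|\xi|^2\le3\sum|\eta_j|^2$,
$$|\xi|^2\Big(\int|\varphi|\,d\eta\Big)^2\le E\int_{\max|\eta_j|\le N}|\xi|^2w\,d\eta\le9(4\pi N)^2E.$$
Thus $b_N(t)$ is bounded. It is norm-continuous because its input and output frequencies are bounded. It remains to prove that $|\xi|^2\|v\|_{L^2(\mathbb R)}^2\le cE$ with an absolute constant $c$.

*Reduction to Gaussians.* For $h\in C_c(\mathbb R)$, let $\hat h(\tau)=\int h(t)e^{-it\tau}dt$. Then
$$\Big|\int hv\,dt\Big|^2=\Big|\int\hat h(\Omega)\varphi\,d\eta\Big|^2\le E\int|\hat h(\Omega)|^2w\,d\eta.$$
Write $w=\int_{\mathbb R_+^3}e^{-\sum a_j|\eta_j|^2}da$, and define
$$G(a,t)=\int e^{-\sum a_j|\eta_j|^2-it\Omega}\,d\eta.$$
Expanding $|\hat h|^2$ for each fixed $a$ gives
$$\int|\hat h(\Omega)|^2w\,d\eta=\int_{\mathbb R_+^3}\iint h(t)\overline{h(t')}\,G(a,t-t')\,dt\,dt'\,da\le\|h\|_{L^2}^2\iint|G|\,dt\,da.$$
By duality, it suffices to show that
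$$|\xi|^2\int_{\mathbb R_+^3}\int_{\mathbb R}|G(a,t)|\,dt\,da\le c.\tag{3}$$

*The Gaussian integral.* Let $z=(a_1+it,\ a_2+it,\ a_3-it)$ and $W=\sum1/z_j$. Then $G$ is the convolution of the three Gaussians $e^{-z_j|\cdot|^2}$, evaluated at $\xi$. Multiplying their Fourier transforms $(\pi/z_j)^{3/2}e^{-|x|^2/(4z_j)}$ and inverting, we get
$$|G|=\pi^3\,|z_1z_2z_3W|^{-3/2}\exp\Big(-|\xi|^2\,\frac{\operatorname{Re}W}{|W|^2}\Big).$$
This is even in $t$. For $t>0$ substitute $a=t\sigma$, and put
$$\zeta=(\sigma_1+i,\ \sigma_2+i,\ \sigma_3-i),\qquad V=\sum1/\zeta_j.$$
Then $z=t\zeta$ and $W=V/t$. The Jacobian $t^3$ cancels the power of $t$ in front of the exponential, so the $t$-integral is elementary. The left side of (3) equals
$$2\pi^3\int_{\mathbb R_+^3}\frac{|V|^{1/2}}{\operatorname{Re}V}\prod_{j=1}^3(1+\sigma_j^2)^{-3/4}\,d\sigma.$$
Now $|V|\le3$, and the arithmetic–geometric mean inequality gives
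$$\operatorname{Re}V=\sum_j\frac{\sigma_j}{1+\sigma_j^2}\ge3\prod_j\Big(\frac{\sigma_j}{1+\sigma_j^2}\Big)^{1/3}.$$
Hence the left side of (3) is at most
$$\frac{2\pi^3}{\sqrt3}\Big(\int_0^\infty\sigma^{-1/3}(1+\sigma^2)^{-5/12}\,d\sigma\Big)^3.$$
This is finite, since the integrand behaves like $\sigma^{-1/3}$ at zero and like $\sigma^{-7/6}$ at infinity. ∎

## 3. The Duhamel iterates

This section uses only the Hilbert space structure of $H_k=H_1^{\otimes k}$. Write $I_k$ for the identity on $H_k$. Let $b(t):H_2\to H_1$ be a norm-continuous family of bounded operators satisfying
$$\|b(\cdot)f\|_{L^2(\mathbb R)}\le\kappa\|f\|.\tag{4}$$

We use two elementary facts. First, an $L^2_t$ bound such as (4) keeps the same constant when the operators are tensored with an identity on either side. To see this, write $f=\sum f_i\otimes e_i$ with $(e_i)$ an orthonormal basis, and sum the squared bounds for the $f_i$.

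Second, let $J=[s,s+\delta]$ and $F(t)=F(s)+\int_s^tF'(r)\,dr$. Minkowski's inequality and (4) give
$$\|b(\cdot)F(\cdot)\|_{L^2(J)}\le\kappa\big(\|F(s)\|+\|F'\|_{L^1(J)}\big).\tag{5}$$

Define
$$L_k(t)=\sum_{j=1}^kI_{j-1}\otimes b(t)\otimes I_{k-j}\ :\ H_{k+1}\to H_k.$$
For $s\le t$, the Duhamel iterates $U_{k,n}(t,s):H_{k+n}\to H_k$ are $U_{k,0}=I_k$ and
$$U_{k,n}(t,s)=\int_{s<t_n<\dots<t_1<t}L_k(t_1)L_{k+1}(t_2)\cdots L_{k+n-1}(t_n)\,dt_1\cdots dt_n.$$
For $n\ge1$ they vanish at $s=t$ and satisfy
$$\partial_tU_{k,n}=L_k(t)\,U_{k+1,n-1},\qquad\partial_sU_{k,n}=-U_{k,n-1}\,L_{k+n-1}(s).\tag{6}$$

**Lemma 2.** *For all $k\ge1$, $n\ge0$ and $s<t$,*
$$\|U_{k,n}(t,s)\|\le2^k\big(8\kappa\sqrt{t-s}\,\big)^n.$$

The idea is that if $u'=b(t)(u\otimes u)$, then $g_k=u^{\otimes k}$ solves $g_k'=L_kg_{k+1}$. So the series $\sum_nU_{k,n}$ should be the $k$th tensor power of $\sum_nU_{1,n}$. We prove this as an identity between operators, so it applies to arbitrary kernels.

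**Proof.** *Step 1: factorization.* We claim that
$$U_{k+l,n}=\sum_{p+q=n}U_{k,p}\otimes U_{l,q}.\tag{7}$$
This is clear for $n=0$. For $n\ge1$, both sides vanish at $s=t$. By (6) and the Leibniz rule, applying $-\partial_s$ to the right side gives
$$\sum_{p+q=n-1}(U_{k,p}\otimes U_{l,q})\big(L_{k+p}(s)\otimes I_{l+q}+I_{k+p}\otimes L_{l+q}(s)\big).$$
By the definition of $L$, the last bracket is $L_{k+l+n-1}(s)$. By induction on $n$, the sum is therefore $U_{k+l,n-1}L_{k+l+n-1}(s)=-\partial_sU_{k+l,n}$. This proves (7).

*Step 2: a submultiplicative norm.* Fix $J=[s,s+\delta]$. For a $C^1$ family $A(t)$, $t\in J$, of bounded operators between Hilbert spaces, put
$$[A]=\sqrt\delta\,\sup_{\|f\|\le1}\|A'(\cdot)f\|_{L^2(J)},\qquad\|A\|_*=\sup_{t\in J}\|A(t)\|+[A].$$
By Cauchy–Schwarz, $\|A'f\|_{L^1(J)}\le[A]\,\|f\|$. Tensoring with an identity does not change $[A]$. From
$$(A\otimes D)'=(I\otimes D)(A'\otimes I)+(A\otimes I)(I\otimes D')$$
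we get $[A\otimes D]\le[A]\sup\|D\|+[D]\sup\|A\|$. Hence
$$\|A\otimes D\|_*\le\|A\|_*\|D\|_*.\tag{8}$$

*Step 3: the recursion.* Let $u_{k,n}=\|U_{k,n}(\cdot,s)\|_*$. We have $\partial_tU_{1,n+1}=b(t)U_{2,n}$, so (5) with $F=U_{2,n}f$ gives $[U_{1,n+1}]\le\kappa\sqrt\delta\,u_{2,n}$. Also $\sup_J\|U_{1,n+1}\|\le[U_{1,n+1}]$, because $U_{1,n+1}(s,s)=0$. Thus
$$u_{1,0}=1,\qquad u_{1,n+1}\le2\kappa\sqrt\delta\,u_{2,n}.\tag{9}$$
Set
$$X_{k,m}=\sum_{n=0}^m(8\kappa\sqrt\delta)^{-n}u_{k,n}.$$
By (7) and (8), $X_{k+l,m}\le X_{k,m}X_{l,m}$, so $X_{k,m}\le X_{1,m}^k$. By (9),
$$X_{1,0}=1,\qquad X_{1,m+1}\le1+\tfrac14X_{1,m}^2.$$
By induction, $X_{1,m}\le2$ for all $m$. Hence $X_{k,m}\le2^k$, and $u_{k,n}\le2^k(8\kappa\sqrt\delta)^n$. Take $\delta=t-s$. ∎

## 4. Proof of the theorem

Put $g_k(t)=S(-t)\gamma^{(k)}(t)$. The Duhamel form of (1) is
$$g_k(t)=-i\sum_{j=1}^k\int_0^tS(-s)B_{j,k+1}\gamma^{(k+1)}(s)\,ds.$$
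By (2), $g_k$ is absolutely continuous in $H_k$, and for some $M>0$,
$$g_k(0)=0,\qquad\|g_k'\|_{L^1([0,T];H_k)}\le M^k\qquad(k\ge1).$$
Let $L_k^N$ and $U_{k,n}^N$ be the operators of Section 3 for $b=b_N$.

*Step 1: the equation in tensor form.* We claim that, for each $k$,
$$e_k^N:=g_k'-L_k^Ng_{k+1}\longrightarrow0\quad\text{in }L^1([0,T];H_k)\quad\text{as }N\to\infty.\tag{10}$$
By symmetry, we may move the last pair of variables of $\gamma^{(k+1)}$ to position $j+1$, keeping the other pairs in order. The free evolution in the pairs not involved in the restriction commutes with it. So the regularization at frequency $N$ of $-iS(-t)B_{j,k+1}\gamma^{(k+1)}(t)$ is exactly
$$(I_{j-1}\otimes b_N(t)\otimes I_{k-j})\,g_{k+1}(t).\tag{11}$$
For $N'\ge N$ we have $b_{N'}-b_N=b_{N'}(I_2-P_N)$. Apply (5), tensored with identities. It shows that the expressions (11) for $N$ and $N'$ differ in $L^2([0,T];H_k)$ by at most
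$$\kappa\,\big\|(I_{j-1}\otimes(I_2-P_N)\otimes I_{k-j})\,g_{k+1}'\big\|_{L^1}.$$
This tends to zero as $N\to\infty$, by dominated convergence. Thus the limit defining $B_{j,k+1}\gamma^{(k+1)}$ holds in $L^2([0,T];H_k)$. Summing over $j$ proves (10).

*Step 2: vanishing.* Let $\delta=(16\kappa M)^{-2}$. Suppose that all $g_k$ vanish at a time $t_0$, and let $t_0<t\le\min(t_0+\delta,T)$. The function
$$s\longmapsto\sum_{m=0}^nU_{k,m}^N(t,s)\,g_{k+m}(s)$$
equals $0$ at $s=t_0$ and $g_k(t)$ at $s=t$. Differentiating it with (6) and integrating gives
$$g_k(t)=\int_{t_0}^tU_{k,n}^N(t,s)\,g_{k+n}'(s)\,ds+\sum_{m=0}^{n-1}\int_{t_0}^tU_{k,m}^N(t,s)\,e_{k+m}^N(s)\,ds.$$
The bound of Lemma 2 is uniform in $N$, by Lemma 1. Let $N\to\infty$ with $k$ and $n$ fixed. By (10) the last sum tends to zero, and we obtain
$$\|g_k(t)\|\le2^k(8\kappa\sqrt\delta)^nM^{k+n}=(2M)^k\,2^{-n}.$$
Letting $n\to\infty$ gives $g_k(t)=0$ for every $k$. Apply this with $t_0=0,\delta,2\delta,\dots$ until $[0,T]$ is covered. ∎

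**Remark (the regularization does not matter).** Let $\gamma(t)=S(t)F(t)$, where $F(0)=0$ and $F'\in L^1([0,T];H_{k+1})$. After relabelling variables, the argument of Step 1 shows that $B_{j,k+1}\gamma$ exists in $L^2([0,T];H_k)$ and has norm at most $\kappa\|F'\|_{L^1}$.

Let $\rho_\varepsilon$ be any Schwartz approximate identity in the space variables. Applying this bound to $\gamma-\rho_\varepsilon*\gamma$ gives
$$B_{j,k+1}(\rho_\varepsilon*\gamma)\to B_{j,k+1}\gamma\quad\text{in }L^2([0,T];H_k).$$
By Cauchy–Schwarz, $\rho_\varepsilon*\gamma(t)$ has an integrable Fourier transform, so the left side is an ordinary pointwise restriction. Hence every such mollifier defines the same $B_{j,k+1}\gamma$. If $\gamma$ is continuous, choosing $\rho$ with compact support shows that this is the pointwise restriction of $\gamma$.
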